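# Necessary and Sufficient Conditions for Global Integral Control of Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine when one time-invariant controller can globally regulate all nonlinear plants that have given stability constants and whose DC gain, at every operating point, lies in a given compact set of matrices. This is possible exactly when a determinantal path condition holds. The condition is necessary for every continuously differentiable controller, even on first-order linear plants. It is sufficient for a linear controller, with no monotonicity, contraction or common Lyapunov function. The same condition governs uncertain minimum-phase plants, which may be unstable. The key fact is that, once the integrator is supplemented with an explicit bank of lags, stability of the linearized slow dynamics at each point implies global exponential stability. We also show that the exponent in the resulting convergence rate is optimal up to a constant factor, and that deciding the condition is PSPACE-complete.

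**Index Terms**—Nonlinear control, integral control, output regulation, simultaneous stabilization, singular perturbation, computational complexity

## I. Introduction

Integral action is often added to a process that is already stable and about which little is known beyond its steady-state behaviour. The designer needs to know what steady-state information is enough to close the loop safely.

For one stable linear time-invariant (LTI) plant with DC gain $G$, Davison [1] and Morari [2] gave the answer. The controller

$$\dot\eta=-\varepsilon e,\qquad u=K\eta \tag{1}$$

regulates the error $e$ for all small $\varepsilon>0$ if $-GK$ is Hurwitz.

A nonlinear plant has an equilibrium input-to-error map $\pi(u,w)$, and its DC gain $\partial\pi/\partial u$ varies with the operating point. Desoer and Lin [3] assumed that $\pi$ is strongly monotone. Simpson-Porco [4] allowed a nonlinear gain $u=k(\eta)$, weakened monotonicity to contraction of the reduced dynamics $\dot\eta=-\pi(k(\eta),w)$, and gave semidefinite programs for synthesis. Recent designs also rely on contraction [5]. For unstable non-affine plants, the exact PID gain regions of [6] assume that the input Jacobian has a positive definite symmetric part.

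Two questions remain. The first is whether global regulation needs anything more than the Davison–Morari condition at each operating point. For a pure integrator it does, since a vector field with an everywhere Hurwitz Jacobian can have periodic orbits [7], [8]. The second is which *sets* of DC gains one controller can handle. Even for LTI plants, the results we know of give necessary conditions, such as constancy of the sign of the determinant, and separate sufficient conditions [2], [9].

*Contributions.* We answer both questions for constant disturbances.

1. Section III shows that the pointwise condition is enough if $1/s$ is replaced by an explicit scalar transfer function. It even suffices that the DC gains have no eigenvalues on $(-\infty,0]$. The plant order and the number of channels are arbitrary.
2. Section IV contains the main result, Theorem IV.2. Let $\mathcal G$ be a compact set of gains and let $G_0\in\mathcal G$. A common regulator exists if and only if $0$ can be joined to a right inverse of $G_0$ through matrices $Q$ with $\det(I+(G-G_0)Q)\ne0$ for all $G\in\mathcal G$. Nonlinear plants are thus no harder to regulate than linear ones, and smooth nonlinear controllers solve no more cases than linear ones. For convex sets of square gains, the condition reduces to nonsingularity.
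3. Section V gives a matching lower bound on the exponent of the convergence rate. It also shows that the condition is PSPACE-complete, and that exponentially large controllers can be unavoidable.

Several ingredients are classical. Geometrically spaced lags are the usual approximation of a fractional integrator [10]. Our intermediate maps are Yosida approximations, built by stepwise continuation as in monotone operator theory [11]. Max-type Lyapunov functions come from small-gain theory [12], and $Q$ is the parameter of internal model control [13]. Inversion by a fast controller is the idea of [14]. Conditions on the positive real axis are familiar in simultaneous stabilization, where in general they are not sufficient [15].

### A. Notation

The Euclidean norm is $|\cdot|$, the induced matrix norm is $\|\cdot\|$, and $\mathrm{col}$ stacks vectors. Differential inequalities for locally Lipschitz functions of time hold almost everywhere. An equilibrium is *globally exponentially stable (GES) at rate $\rho$* if the distance to it along every solution is at most a constant times $\mathrm e^{-\rho t}$ times the initial distance.

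## II. Problem Setup and Assumptions

Consider the plant

$$\dot x=f(x,u,w),\qquad e=h(x,u,w), \tag{2}$$

with $u\in\mathbb R^m$, $e\in\mathbb R^p$, a constant disturbance $w$, and locally Lipschitz $f,h$.

**Assumption II.1 (Stable Plants).** There are $\alpha,\beta>0$ such that, for each $w$:

- **(A1)** There is a globally Lipschitz map $u\mapsto\pi_x(u,w)$ with $f(\pi_x,u,w)=0$, and $\pi(u,w):=h(\pi_x(u,w),u,w)$ is $C^1$ in $u$.
- **(A2)** There are a locally Lipschitz function $W(x,u)$ and constants $c_1,c_2>0$ with
$$c_1|x-\pi_x|\le W\le c_2|x-\pi_x|,\qquad |h(x,u,w)-\pi(u,w)|\le W,$$
and along all solutions with $C^1$ inputs,
$$\dot W\le-\alpha W+\beta|\dot u|. \tag{3}$$

**Example II.2 (Exponential Stability Implies (A2)).** Let $f,h,\pi_x$ be globally Lipschitz. Suppose that the flow $\phi$ for each constant input satisfies $|\phi(t,x,u)-\pi_x|\le M\mathrm e^{-2\alpha t}|x-\pi_x|$. With $L_h>0$ a Lipschitz constant of $h$, put

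$$W=L_h\sup_{t\ge0}\mathrm e^{\alpha t}|\phi(t,x,u)-\pi_x|.$$

The supremum is attained on $[0,\alpha^{-1}\ln M]$, so $W$ is globally Lipschitz by Grönwall's inequality. It decays at rate $\alpha$ when $u$ is frozen. Hence (A2) holds, with $\beta$ a Lipschitz constant of $W$ in $u$. □

Let $\mathcal G\subset\mathbb R^{p\times m}$ be nonempty and compact. We write $\mathcal P(\mathcal G,\alpha,\beta)$ for the class of plants, of any order, that satisfy Assumption II.1 and have $\partial\pi/\partial u\in\mathcal G$ everywhere.

We also treat minimum-phase plants of relative degree $\nu\ge1$:

$$\dot z=f_0(z,\xi),\qquad e^{(\nu)}=F(z,\xi,u),\qquad \xi=\mathrm{col}(e,\dots,e^{(\nu-1)}). \tag{4}$$

Constant disturbances are absorbed in $f_0$ and $F$, and $z$ may be absent. The class $\mathcal M(\mathcal G,\nu,L)$ consists of the plants (4) such that:

- $f_0$ and $F$ are $L$-Lipschitz in $(z,\xi)$;
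- $F$ is $C^1$ in $u$, with $\partial F/\partial u\in\mathcal G$;
- $\dot z=f_0(z,0)$ has an equilibrium $\bar z$ with $|z(t)-\bar z|\le L\mathrm e^{-t/L}|z(0)-\bar z|$ for all solutions.

A *$C^1$ controller* is a finite-dimensional system $\dot\eta=g(\eta,e)$, $u=k(\eta,e)$ with $g,k\in C^1$. It *regulates* a plant if, for each $w$, the closed loop has a GES equilibrium at which $e=0$. All controllers that we construct have no feedthrough.

## III. Global Stability from Pointwise Conditions

Let $m=p$, and suppose that no $G\in\mathcal G$ has an eigenvalue in $(-\infty,0]$. By compactness there are $a>0$ and $\kappa,\chi\ge1$ such that

$$\|G^{-1}\|\le\chi a,\qquad \|(\lambda I+G^{-1})^{-1}\|\le\frac{\kappa}{\lambda+a}\qquad(\lambda\ge0,\ G\in\mathcal G). \tag{5}$$

Roughly, $\chi$ is a condition number and $1/\kappa$ is an angular distance from the negative real axis. Define

$$N=\lceil5\kappa\ln(6\chi)\rceil,\qquad q=1+\frac1{4\kappa},\qquad \delta_j=\frac{aq^{j-1}}{4\kappa},\qquad \varepsilon_j=\frac{\varepsilon}{6^j},$$

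and consider the controller

$$\dot\eta_j=-\varepsilon_j(\eta_j+e)\quad(1\le j\le N),\qquad \dot\eta_{N+1}=-\varepsilon_{N+1}e,\qquad u=\sum_{j=1}^{N+1}\delta_j\eta_j. \tag{6}$$

Equivalently, $u=-c_\varepsilon(s)e$ with

$$c_\varepsilon(s)=\sum_{j=1}^N\frac{\delta_j\varepsilon_j}{s+\varepsilon_j}+\frac{\delta_{N+1}\varepsilon_{N+1}}{s}.$$

**Theorem III.1 (Global Regulation without Contraction).** *Assume (5) and $0<\varepsilon\le\alpha\kappa/(\beta a)$. Then (6) regulates every plant in $\mathcal P(\mathcal G,\alpha,\beta)$ at rate*

$$\rho=\min\{\alpha/2,\ \varepsilon_{N+1}/(8\kappa)\}.$$

The hypothesis concerns each matrix separately. It covers every compact set on which $-G$ is Hurwitz, and hence the monotone and contracting cases with bounded Jacobian.

The idea is that each lag closes a small-gain loop around the faster ones. The result is again a stable plant, with a new steady-state map. The Lipschitz constant of that map is determined by the pointwise Jacobians, so estimates do not deteriorate from one stage to the next. After $N$ stages the map is almost a multiple of the identity, and an integrator can be added.

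*Proof of Theorem III.1:* Fix $w$ and drop it from the notation.

*Step #1 — Intermediate Steady-State Maps:* Put $\lambda_j=\delta_1+\dots+\delta_j=a(q^j-1)$ and $\ell_j=\kappa/(\lambda_j+a)$. Since $\ln q\ge1/(5\kappa)$,

$$\ell_j\delta_i=\tfrac14q^{i-j-1},\qquad q\le\tfrac54,\qquad \lambda_N\ge5\chi a. \tag{7}$$

Set $\pi_0=\pi$. We claim that

$$\pi_j(v)=\pi_{j-1}\big(v-\delta_j\pi_j(v)\big),\qquad 1\le j\le N, \tag{8}$$

defines $C^1$ maps on $\mathbb R^p$ whose Jacobian at every point equals $(\lambda_jI+G^{-1})^{-1}$ for some $G\in\mathcal G$. By (5), such a map is $\ell_j$-Lipschitz.

The Jacobian of $\pi_0$ has this form. If that of $\pi_{j-1}$ does, then $y\mapsto\pi_{j-1}(v-\delta_jy)$ is a contraction with constant $\ell_{j-1}\delta_j=1/4$, so (8) has a unique solution. By the implicit function theorem, $\pi_j$ is $C^1$ with Jacobian $(T^{-1}+\delta_jI)^{-1}$, where $T$ is a Jacobian of $\pi_{j-1}$. This proves the claim.

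The map $\Phi(v)=v-\lambda_N\pi_N(v)$ has Jacobians $G^{-1}(\lambda_NI+G^{-1})^{-1}$. Their norm is at most $\chi a/(\lambda_N-\chi a)\le1/4$. Thus $\Phi$ has a unique fixed point $\bar u$. By (8) all the $\pi_j$ have the same zeros, so $\pi(\bar u)=0$. The closed loop therefore has the equilibrium

$$x=\pi_x(\bar u),\qquad \eta_1=\dots=\eta_N=0,\qquad \eta_{N+1}=\bar u/\delta_{N+1},$$

at which $e=0$.

*Step #2 — Error Dynamics:* For $0\le j\le N$ let $v_j=\sum_{i>j}\delta_i\eta_i$ and $e_j=\pi_j(v_j)$. In particular, $v_0=u$ and $e_0=\pi(u)$. Define

$$r_j=\eta_j+e_j\quad(1\le j\le N),\qquad r_{N+1}=e_{N+1}=\frac{v_N-\bar u}{\lambda_N},\qquad d_j=e-e_j.$$

Then

$$\dot\eta_j=-\varepsilon_j(r_j+d_j),\qquad |e_{j-1}-e_j|\le\tfrac14|r_j|\qquad(1\le j\le N+1). \tag{9}$$

The identity is (6). For $j\le N$, the inequality follows by comparing $e_{j-1}=\pi_{j-1}(v_j+\delta_j\eta_j)$ with $e_j=\pi_{j-1}(v_j-\delta_je_j)$. For $j=N+1$, it follows from $e_{N+1}-e_N=(\Phi(v_N)-\Phi(\bar u))/\lambda_N$.

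*Step #3 — A Lyapunov Function:* Let

$$V=\max\Big\{2W,\ \max_{1\le j\le N+1}2^{-j}|r_j|\Big\}.$$

By (A2) and (9),

$$|d_j|\le W+\tfrac14\sum_{i=1}^j|r_i|\le2^{j-1}V,\qquad |\dot\eta_j|\le\tfrac32\varepsilon_j2^jV.$$

Together with (7), this gives, for $0\le j\le N$,

$$\ell_j|\dot v_j|\le\varepsilon_j2^jV\cdot\frac18\sum_{k\ge0}\Big(\frac q3\Big)^k\le\tfrac14\varepsilon_j2^jV. \tag{10}$$

At almost every time, $\dot V$ equals the derivative of any term that attains the maximum. There are three cases.

- If $V=2W$, then (3), (10) with $j=0$, and the bound on $\varepsilon$ give
$$\dot V\le-\alpha V+\frac{\beta\varepsilon a}{2\kappa}V\le-\frac\alpha2V.$$
- If $V=2^{-j}|r_j|$ with $j\le N$, use $\dot r_j=-\varepsilon_j(r_j+d_j)+\dot e_j$ and $|\dot e_j|\le\ell_j|\dot v_j|$. Then
$$\dot V\le\varepsilon_j\big(-1+\tfrac12+\tfrac14\big)V=-\tfrac14\varepsilon_jV.$$
- If $V=2^{-N-1}|r_{N+1}|$, use $\dot r_{N+1}=(\delta_{N+1}/\lambda_N)\dot\eta_{N+1}$ and $\delta_{N+1}/\lambda_N\ge1/(4\kappa)$. Then $\dot V\le-\varepsilon_{N+1}V/(8\kappa)$.

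Hence $\dot V\le-\rho V$.

*Step #4 — Comparison with the Norm:* Each $r_j$ is globally Lipschitz in $\eta$ and vanishes at the equilibrium. With (A1) and (A2), this bounds $V$ by a constant times the distance to the equilibrium.

Conversely, (9) gives $|e_j|\le|r_{N+1}|+\frac14\sum_i|r_i|$. So $v_N-\bar u$ and $\eta_j=r_j-e_j$, for $j\le N$, are bounded by multiples of $V$. The same then holds for $u-\bar u$ and, by (A1) and (A2), for $x-\pi_x(\bar u)$. Thus $V$ is equivalent to the distance to the equilibrium. Solutions are complete, and the equilibrium is GES at rate $\rho$. □

**Remark III.2 (Moving Disturbances).** Suppose that $\pi$ is $L_w$-Lipschitz in $w$, that $W$ is locally Lipschitz in $(x,u,w)$, and that (3) holds for $C^1$ signals $w(t)$ with an added term $L_w|\dot w|$. By (8), $\pi_j$ is $(4/3)^jL_w$-Lipschitz in $w$. The fixed point $\bar u(w)$ is therefore Lipschitz too. Each case in Step #3 gains a multiple of $|\dot w|$, and so

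$$\dot V\le-\rho V+C_0|\dot w|, \tag{11}$$

where $C_0$ depends only on $a,\kappa,\chi,L_w$. □

The theorem applies to any design that has been checked only at frozen operating points.

**Corollary III.3 (Replacing Integrators).** *Let (2) satisfy Assumption II.1. Consider a controller $\dot\zeta=-g(\zeta,e)$, $u=k(\zeta)$, with $g,k$ of class $C^1$ and globally Lipschitz. Suppose that the Jacobians of $\zeta\mapsto g(\zeta,\pi(k(\zeta),w))$ lie in a compact set of matrices without eigenvalues in $(-\infty,0]$. Build $c_\varepsilon$ from this set. Then, for all small $\varepsilon>0$, the controller*

$$\zeta=-c_\varepsilon(s)\,g(\zeta,e),\qquad u=k(\zeta)$$

*gives a GES equilibrium at which $g(\zeta,e)=0$.*

*Proof:* Regard $\zeta$ as the input and $g(\zeta,e)$ as the error. This plant satisfies Assumption II.1 with a multiple of $W(x,k(\zeta))$ in place of $W$, so Theorem III.1 applies. □

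Taking $g=e$ gives the controller structure of [4], with contraction replaced by a pointwise eigenvalue test.

### A. Application to Decentralized and Uncalibrated Control

Because $c_\varepsilon$ is scalar, it preserves the structure of a controller. Suppose that all leading principal minors are positive on $\mathcal G$. Following Fisher and Fuller [16], take $K=\mathrm{diag}(1,\mu,\dots,\mu^{p-1})$. For small $\mu>0$, each coefficient of $\det(sI+GK)$ is dominated by a leading minor and is positive, uniformly on $\mathcal G$. Thus $GK$ has no eigenvalue in $(-\infty,0]$. For small $\varepsilon$, the $p$ independent loops $u_i=-\mu^{i-1}c_\varepsilon(s)e_i$ regulate all of $\mathcal P(\mathcal G,\alpha,\beta)$.

The lags cannot be omitted, even for one known nonlinearity. Identify $\mathbb R^2$ with $\mathbb C$, let $\vartheta_0$ be the angle $135^\circ$ in radians, and consider an actuator with an amplitude-dependent rotation:

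$$\dot e=-e+\psi(u+w_1)+w_2,\qquad \psi(u)=\mathrm e^{\mathrm j\vartheta(u)}u,\qquad \vartheta(u)=\vartheta_0\sin\big(\tfrac1{10}\ln(1+|u|^2)\big).$$

Since $|u||\nabla\vartheta|\le1/2$, the Jacobian of $\psi$ is within $1/2$ of $\mathrm e^{\mathrm j\vartheta}$. Also $|s+\mathrm e^{\mathrm j\vartheta}|\ge1/\sqrt2$ for $s\ge0$. So Theorem III.1 applies.

Now take any controller $\dot\eta=-\varepsilon e$, $u=k(\eta)$ with $k\in C^1$, and fix $\eta^*$. Suitable values of $w$ make $(0,\eta^*)$ an equilibrium at which the Jacobian $G$ of $\psi$ is $1$, $\mathrm e^{\mathrm j\vartheta_0}$ or $\mathrm e^{-\mathrm j\vartheta_0}$. Exponential stability requires $\operatorname{tr}(G\,Dk(\eta^*))>0$ in all three cases. This is impossible, because $\sqrt2+\mathrm e^{\mathrm j\vartheta_0}+\mathrm e^{-\mathrm j\vartheta_0}=0$.

## IV. Synthesis of Integral Controllers for Nonlinear and Uncertain Systems

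Let $\mathcal G\subset\mathbb R^{p\times m}$ now be any nonempty compact set. Fix $G_0\in\mathcal G$ and define the open set

$$\Omega=\{Q\in\mathbb R^{m\times p}\mid\det(I+(G-G_0)Q)\ne0\text{ for all }G\in\mathcal G\}.$$

### A. Linear Time-Invariant Systems

Let $\varphi$ be a stable, strictly proper scalar transfer function with $\varphi(0)=1$. Let $(A,B,C)$ be a minimal realization of $\varphi I_p$, of order $n$. We use the test plants

$$\dot x=Ax+B(Gu+w),\qquad e=Cx,\qquad G\in\mathcal G,\quad w\in\mathbb R^p. \tag{12}$$

**Lemma IV.1 (Necessity).** *Suppose that a $C^1$ controller of order $n_c$ regulates all the plants (12). Then there is a strictly proper real rational matrix $Q(s)$, with entries of degree at most $n+n_c$, such that:*

1. *$G_0Q(0)=I$, and $Q(s_0)=0$ at every positive zero $s_0$ of $\varphi$.*
2. *$Q$ is holomorphic and $\det(I+(G-G_0)Q(s))\ne0$ for all $G\in\mathcal G$ on $\operatorname{Re}s\ge0$. The same holds on $\operatorname{Re}s>-\rho$ if all the loops are GES at rate $\rho$.*

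*Proof:* At an equilibrium with $e=0$ we have $Gu+w=0$ and $x=0$. Let $(0,\eta^*)$ be the equilibrium for $G=G_0$ and $w=0$, and put $u^*=k(\eta^*,0)$. For any $G\in\mathcal G$, the same point is an equilibrium when $w=-Gu^*$. It must then be the GES one. So the closed-loop Jacobian $J_G$ at this point is Hurwitz, and its eigenvalues have real part at most $-\rho$ if the rate is $\rho$.

Let $E=\mathrm{col}(B,0)$, and let $H$ be the Jacobian of $(x,\eta)\mapsto k(\eta,Cx)$ at this point. Then $J_G=J_{G_0}+E(G-G_0)H$. With $Q(s)=-H(sI-J_{G_0})^{-1}E$,

$$\det(sI-J_G)=\det(sI-J_{G_0})\det\big(I+(G-G_0)Q(s)\big).$$

This proves statement 2.

For $G=G_0$, the implicit function theorem shows that the equilibrium input $u(w)$ has derivative $-Q(0)$ at $w=0$. Differentiating $G_0u(w)+w=0$ gives $G_0Q(0)=I$. Finally, if $\varphi(s_0)=0$, then $X=\mathrm{col}((s_0I-A)^{-1}B,0)$ satisfies $HX=0$ and $(s_0I-J_{G_0})X=E$. Hence $Q(s_0)=0$. □

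### B. Nonlinear and Uncertain Systems

**Theorem IV.2 (Exact Condition for Global Regulation).** *The following statements are equivalent.*

- **(a)** *A continuous path in $\Omega$ joins $0$ to a right inverse of $G_0$.*
- **(b)** *One $C^1$ controller regulates all the plants $\dot e=-e+Gu+w$ with $G\in\mathcal G$ and $w\in\mathbb R^p$.*
- **(c)** *For all $\alpha,\beta>0$, one strictly proper LTI controller regulates every plant in $\mathcal P(\mathcal G,\alpha,\beta)$.*
- **(d)** *For all $\nu\ge1$ and $L>0$, one strictly proper LTI controller regulates every plant in $\mathcal M(\mathcal G,\nu,L)$.*

*In (c) one can use $u=-K(s/\varepsilon)e$ for any $0<\varepsilon\le\varepsilon^\star\alpha/\beta$, where $K$ and $\varepsilon^\star>0$ depend only on $\mathcal G$.*

In particular, (a) does not depend on the choice of $G_0$. We examine two special cases before the proof. If $\mathcal G=\{G_0\}$, then (a) is Davison's condition that $G_0$ have full row rank.

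Next let $m=p$, and let $\mathcal G$ be convex, or merely star-shaped about $G_0$. Then **(a) holds if and only if every $G\in\mathcal G$ is nonsingular.** Indeed, along the path $Q=tG_0^{-1}$,

$$I+(G-G_0)Q=\big((1-t)G_0+tG\big)G_0^{-1},$$

and the endpoint $t=1$ shows that nonsingularity is necessary. This covers interval, polytopic and norm-bounded uncertainty with no conservatism.

*Proof of Theorem IV.2:*

*Step #1 — Necessity:* The plants in (b) belong to $\mathcal M(\mathcal G,1,1)$. They also belong to $\mathcal P(\mathcal G,1,\beta)$ for large $\beta$, with $W=|e-Gu-w|$. So each of (c) and (d) implies (b). If (b) holds, apply Lemma IV.1 with $\varphi=1/(s+1)$. As $s$ decreases from $+\infty$ to $0$, $Q(s)$ traces the path required in (a).

*Step #2 — Stable Plants:* Assume (a). Bernstein approximation preserves endpoints and $\Omega$ is open, so we may take the path to be a polynomial $Q(t)=\sum_{k=1}^dQ_kt^k$ on $[0,1]$. For $\zeta=\mathrm{col}(\zeta_1,\dots,\zeta_d)\in\mathbb R^{dp}$, define

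$$u=\sum_{k=1}^dQ_k\zeta_k,\qquad g_1=\zeta_1+e-G_0u,\qquad g_k=\zeta_k-\zeta_{k-1}\quad(2\le k\le d). \tag{13}$$

Substitute $e=\pi(u,w)$. The Jacobian of $g$ with respect to $\zeta$ is then a matrix $\hat G$ that depends continuously on $G=\partial\pi/\partial u\in\mathcal G$.

Suppose that $\hat G\zeta=-s\zeta$ with $s\ge0$, and put $t=1/(1+s)$. The last $d-1$ block rows give $\zeta_k=t^ky$, where $y=\zeta_1/t$. The first block row becomes

$$\big(I+(G-G_0)Q(t)\big)y=0.$$

Thus $y=0$, and $\hat G$ has no eigenvalue in $(-\infty,0]$.

Corollary III.3 now gives a GES equilibrium with $g=0$. There all the $\zeta_k$ are equal, so $G_0u=G_0Q(1)\zeta_1=\zeta_1$ and $e=0$. The controller is linear and strictly proper. Since $c_\varepsilon(s)=c_1(s/\varepsilon)$, it has the form $K(s/\varepsilon)$. The admissible range of $\varepsilon$ is that of Theorem III.1, with $\beta$ multiplied by $\|[Q_1\ \cdots\ Q_d]\|$. This proves (c).

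*Step #3 — Minimum-Phase Plants:* Assume (a) and consider (4). Write $D=d/dt$ and $\theta=\mathrm{col}(z,\xi)$. The signal

$$\sigma=(D+1)^\nu e=F(z,\xi,u)+\sum_{i<\nu}\binom\nu ie^{(i)}=:\pi(u,\theta)$$

is Lipschitz in $\theta$, and $\partial\pi/\partial u\in\mathcal G$. For $0<\tau<1$, use the controller

$$u=-K(\tau s/\varepsilon)\,\hat\sigma,\qquad \hat\sigma=\frac{(s+1)^\nu}{(\tau s+1)^\nu}\,e.$$

Realize the filter as $(\tau D+1)^\nu\tilde e=e$ and $\hat\sigma=(D+1)^\nu\tilde e$. Then $(\tau D+1)^\nu\hat\sigma=\sigma$. Put $x=\mathrm{col}(\hat\sigma,\tau D\hat\sigma,\dots,(\tau D)^{\nu-1}\hat\sigma)$. The polynomials $(s+1)^\nu$ and $(\tau s+1)^\nu$ are coprime, so $(x,\xi)$ are linear coordinates for the filter state together with $\xi$. In these coordinates,

$$\tau\dot x=Ax+B\pi(u,\theta),\qquad\hat\sigma=Cx, \tag{14}$$

where $(A,B,C)$ realizes $(s+1)^{-\nu}I$ and does not depend on $\tau$.

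Regard (14) as a stable plant with the moving disturbance $\theta$. Let $W$ be a suitably scaled Lyapunov norm of $x+A^{-1}B\pi$. Then

$$\dot W\le-(\alpha_1/\tau)W+\beta_1(|\dot u|+|\dot\theta|).$$

Here and below, the constants are positive and depend only on $\mathcal G,\nu,L$. Fix $\varepsilon=\varepsilon^\star\alpha_1/\beta_1$. Step #2 and Remark III.2 give a function $V$ with

$$\dot V\le-(\rho_1/\tau)V+C_0|\dot\theta|.$$

By Step #4 of the proof of Theorem III.1, $V$ is uniformly equivalent to the distance of $(x,\eta)$ from its equilibrium for frozen $\theta$. That equilibrium is Lipschitz in $\theta$ and has $\sigma=0$. Hence $|\sigma|\le C_1V$.

The state $\theta$ obeys $\dot z=f_0(z,\xi)$ and $(D+1)^\nu e=\sigma$. Construct a Lipschitz Lyapunov function for the zero dynamics as in Example II.2, and add a large multiple of a Lyapunov norm of $\xi$. The sum $U$ is equivalent to $|\theta-\mathrm{col}(\bar z,0)|$, and

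$$\dot U\le-c_0U+C_2V,\qquad|\dot\theta|\le C_2(U+V).$$

With $\mu=c_0/(2C_0C_2)$,

$$\frac{d}{dt}(U+\mu V)\le-\frac{c_0}2U-\Big(\frac{\mu\rho_1}\tau-C_2-\frac{c_0}2\Big)V.$$

For small $\tau$, the function $U+\mu V$ decays exponentially. It is equivalent to the distance from a closed-loop equilibrium with $e=0$. This proves (d). □

## V. Limits on Speed and Complexity

### A. The Convergence Rate

For $a=1$ and fixed $\alpha,\beta$, Theorem III.1 achieves $\ln(1/\rho)=O(\kappa\ln(6\chi))$. No $C^1$ controller improves this order in the worst case.

**Theorem V.1 (Optimality of the Exponent).** *Let $\kappa,\chi\ge100$. There is a compact set $\mathcal G\subset\mathbb R^{2\times2}$, satisfying (5) with $a=1$ and $\|G\|\le2$, with the following property. If a $C^1$ controller regulates the plants (12) with $\varphi=(1-s)/(1+s)^2$ at rate $\rho$, then*

$$\ln(1+1/\rho)\ge\frac{\kappa\ln(\chi/22)}{1600}.$$

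These plants lie in $\mathcal P(\mathcal G,\alpha,\beta)$ for absolute constants $\alpha,\beta$, so the upper bound applies to them.

*Proof:* Identify complex numbers with $2\times2$ matrices. Put $\gamma=5/\kappa\le1/20$, and let

$$\Gamma=\{z\in\mathbb C\mid2/\chi\le|z|\le1,\ |\arg(-z)|\ge\gamma\},\qquad \mathcal G=\{z+\Delta\mid z\in\Gamma,\ \|\Delta\|\le\gamma|z|/4\}.$$

For $z\in\Gamma$ and $\lambda\ge0$ we have $|1+\lambda z|\ge(1+\lambda|z|)\sin(\gamma/2)$. The least singular value of $I+\lambda G$ is therefore at least $0.24\gamma(1+\lambda|z|)$, and (5) follows.

Take $G_0=I$ and $Q$ from Lemma IV.1, so that $Q(0)=I$ and $Q(1)=0$. For $0\le i\le n_0:=\lfloor\kappa\ln(\chi/8)/100\rfloor$, define

$$R_i=\tfrac12(1-10\gamma)^i\in[4/\chi,\tfrac12],\qquad z_i=-R_i\mathrm e^{\mathrm j\gamma},$$

$$T_i=Q\big(I+(z_i-I)Q\big)^{-1},\qquad m_i(s)=\tfrac14\gamma R_i\|T_i(s)\|.$$

We show that the functions $m_i$ vary slowly and must be large at different points.

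*Step #1 — Slow Variation:* On $\operatorname{Re}s>-\rho$, the matrix $I+\Delta T_i(s)$ is nonsingular for every real $\Delta$ with $\|\Delta\|\le\gamma R_i/4$. Take $\Delta$ of rank one. For real unit vectors $b,b'$, the function $y=\frac14\gamma R_i\,b^{\mathsf T}T_ib'$ then omits all real values of modulus at least one. So $\sqrt{(1+y)/(1-y)}$ has positive real part. The Schwarz–Pick lemma gives $|y'|/(1-y^2)\le1/(s+\rho)$ for real $s\ge0$. Hence $m_i$ is $1$-Lipschitz as a function of $\ln(s+\rho)$.

*Step #2 — Each $m_i$ Is Large Somewhere:* Consider $I+(z-I)Q(s)$ as $z$ runs around $|z|=R_i$. Its first column has winding number one at $s=0$ and zero at $s=1$. The matrix is therefore singular for some $s_i\in[0,1]$ and some $z_i'$ of modulus $R_i$. Since $z_i'\notin\Gamma$, we have $|z_i'-z_i|\le2\gamma R_i$. As $I+(z_i'-z_i)T_i(s_i)$ is singular, $m_i(s_i)\ge1/8$.

*Step #3 — The Others Are Small There:* Let $Z=\{z\in\mathbb C\mid\det(I+(z-I)Q(s_i))=0\}$. This set contains $z_i'$ and misses $\Gamma$. If $Q(s_i)$ were singular, $Z$ would be a line. It would cut the unit circle at two points at least $\sqrt3$ apart, and one of them would lie in $\Gamma$. So $Q(s_i)$ is invertible.

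Write $Q(s_i)^{-1}-I$ as the map $v\mapsto-cv+d\bar v$ on $\mathbb C$. Then $Z$ is the circle with centre $c$ and radius $|d|$, possibly a point, and

$$\|T_j(s_i)\|^{-1}=\big||z_j-c|-|d|\big|=\operatorname{dist}(z_j,Z).$$

Let $\ell$ be a line through $0$ and $c$. Reflection in $\ell$ preserves $Z$ and preserves moduli. A point $z\in Z$ with $2/\chi\le|z|\le1$ and its mirror image both lie in the sector $|\arg(-z)|<\gamma$. Hence $\operatorname{dist}(z,\ell)\le\gamma|z|$ for every such point.

If $|d|>3\gamma R_i$, an arc of $Z$ of length at most $5\gamma R_i\le R_i/4$ leads from $z_i'$ to a point at distance $3\gamma R_i$ from $\ell$. This contradicts the previous bound, so $|d|\le3\gamma R_i$. For $j\ne i$ it follows that

$$\operatorname{dist}(z_j,Z)\ge|R_i-R_j|-6\gamma R_i\ge4\gamma R_j,$$

and thus $m_j(s_i)\le1/16$.

The $n_0+1$ numbers $\ln(s_i+\rho)$ are therefore at least $1/16$ apart. They lie in an interval of length $\ln(1+1/\rho)$. Since $n_0\ge\kappa\ln(\chi/22)/100$, the result follows. □

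### B. The Cost of Deciding the Condition

The *solution graph* of a Boolean formula joins satisfying assignments that differ in one variable. We use three published facts.

- Deciding whether two given solutions of a 3-CNF formula are connected in this graph is PSPACE-complete [17].
- For even $n$, there is a 3-CNF formula with $n$ variables and $O(n^2)$ clauses whose solution graph is a path of length greater than $2^{n/2}$ [17].
- Deciding whether two rational points lie in the same component of a set defined by rational polynomial equations is in PSPACE [18].

**Theorem V.2 (Complexity and Controller Order).** *For a finite list $\mathcal G$ of rational $p\times p$ matrices, deciding (a)–(d) is PSPACE-complete, even when all determinants are positive. For infinitely many $p$, there is a list of $O(p^2)$ matrices satisfying (a)–(d) for which every controller in (b) has order at least $2^{p/4}/p-p$.*

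*Proof:* If some $G$ is singular, then (a) fails. Otherwise, adjoin unknown matrices $X_G$ subject to $(I+(G-G_0)Q)X_G=I$. These quadratic equations define a set homeomorphic to $\Omega$, and both endpoints in (a) are rational. So the problem is in PSPACE.

*Step #1 — Normalization:* Take a 3-CNF formula in $n$ variables and two solutions. After negating variables, the first solution is all zeros. Replace each variable that is zero in the second solution by $y\wedge\neg y'$, with $y,y'$ new. The three encodings $00,01,11$ of zero are connected, and one of them is adjacent to $10$.

We obtain a formula in $p\le2n$ variables with at most six literals per clause, each on a different variable. It is satisfied by the constant assignments $\mathbf 0$ and $\mathbf 1$. These are connected exactly when the original solutions are, and their distance is no smaller.

*Step #2 — The Gains:* Let $G_0=I$, and let $E_{ji}$ denote a matrix unit. The gain $I+bE_{ji}$ contributes the determinant $1+bQ_{ij}$. Use $b=1$ and $b=-1/2$ for $i=j$, and $b=\pm1/\delta$ for $i\ne j$. All determinants are positive along a path in $\Omega$ from $0$, so every such path satisfies

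$$-1<Q_{ii}<2,\qquad|Q_{ij}|<\delta\quad(i\ne j). \tag{15}$$

Now consider a clause on a set $S$ of $k$ variables. Put $f_j=1-x_j$ for a positive literal and $f_j=x_j$ for a negative one. With $P$ the cyclic permutation matrix of size $k$, let

$$M(x)=I-3P\,\mathrm{diag}(f_j)=M_0+M_1\mathrm{diag}(x_j),\qquad\det M(x)=1-3^k\prod_{j\in S}f_j.$$

Since $\mathbf 0$ satisfies the clause, $\det M_0=1$. Add the gain $G$ for which $G-I$ equals $M_0^{-1}M_1$ on $S\times S$ and vanishes elsewhere. Then

$$\det(I+(G-I)Q)=\det(M_0+M_1Q_{SS}). \tag{16}$$

There are only finitely many types of clause. We can therefore fix an absolute rational $\delta>0$ such that, under (15), the value (16) differs from $\det M(x)$ at $x_j=Q_{jj}$ by less than $1/2$. Setting $Q=I$ shows that every gain has positive determinant.

*Step #3 — Correctness:* A path from $\mathbf 0$ to $\mathbf 1$ in the solution graph gives a path of diagonal matrices along edges of the cube. Along each edge, every product $\prod f_j$ is affine and vanishes at both ends. So (16) equals one, and the path lies in $\Omega$.

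Conversely, along a path in $\Omega$ from $0$ to $I$, positivity of (16) gives $\prod f_j<\frac32\,3^{-k}\le2^{-k}$. Every clause thus has some $f_j<1/2$. Hence every rounding of the diagonal of $Q$ to $\{0,1\}^p$, with ties at $1/2$ broken either way, is a solution. At each point of the path these roundings form a face of the cube, and that face contains the roundings at all nearby points. So $\mathbf 0$ and $\mathbf 1$ are connected. This proves hardness.

*Step #4 — Controller Order:* For a controller of order $n_c$ in (b), use the path from Lemma IV.1. Each $Q_{ii}(s)$ is nonconstant and has degree at most $n_c+p$, so it equals $1/2$ at most $n_c+p$ times. The resulting Boolean path has length at most $p(n_c+p)$. Starting from the two ends of the long path of [17], we get $p(n_c+p)\ge2^{n/2}\ge2^{p/4}$. □

Thus constancy of the determinant's sign is not sufficient for a common regulator. Unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time test can replace condition (a).

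## VI. Conclusions

Whether a class of stable or minimum-phase nonlinear plants admits a common global regulator is decided by a path condition on its set of gains. When the condition holds, a linear controller suffices. Contraction of the reduced dynamics is not needed, provided that the integrator is accompanied by a bank of lags. The price is a higher order and a slower response, and Section V shows that both costs can be unavoidable.

Our plant assumptions are global, whereas those of [4] may be local. The necessity statements concern exponential stability under $C^1$ time-invariant feedback, and do not cover switching or time-varying controllers. Exact conditions under input saturation, and for nonconstant exosystem signals, are not addressed here.
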